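\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\def\PM{\mathbf{PM}}
\def\Pack{\mathbf{Pack}}
\def\AC{\mathrm{AC}^0}
\def\ACC{\mathrm{ACC}^0}
\def\MOD{\mathrm{MOD}}
\def\eps{\varepsilon}
\def\cC{\mathcal C}
\def\bfi{\mathbf i}
\def\Z{\mathbb Z}

\begin{document}

\title[Dense matchings, and packings below the space barrier]{The exact complexity of dense perfect matching, and packings below the space barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Treglown showed that several perfect matching and packing problems can be decided in polynomial time once the minimum degree excludes a space barrier. We strengthen their results in two directions.

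First, we locate these problems inside P. Let $1\le\ell<k$ and $\delta>1-(1-1/k)^{k-\ell}$, and put $\Lambda=\mathrm{lcm}(1,\dots,\lfloor1/\delta\rfloor)$. We show that the perfect matching problem for $k$-graphs of relative minimum $\ell$-degree at least $\delta$ lies in $\AC[\Lambda]$, and is complete for this class whenever $1/\delta$ is not a prime. The corresponding packing problems lie in $\ACC$.

Second, we show that for many graphs $F$ the perfect $F$-packing problem remains in P a linear distance \emph{below} the space barrier. For non-complete $F$ with $m$ vertices, bounded independence number and chromatic number $r$ close to $m$, we determine the threshold between P and NP-completeness: it is $1-\frac{m-2}{(r-2)m}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ and $H$ be $k$-uniform hypergraphs, or \emph{$k$-graphs}. A \emph{perfect $F$-packing} of $H$ is a partition of $V(H)$ into sets that each span a copy of $F$. When $F$ is one edge, this is a \emph{perfect matching}. Deciding whether such a partition exists is usually NP-complete, but a minimum degree condition can make the problem tractable.

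Han and Treglown~\cite{HT} gave a general method for proving this, and applied it to matchings, to graph packings and to packings of $k$-partite $k$-graphs. In each application the degree is high enough to force an almost perfect packing, and the conclusion is membership of P. We ask how hard these problems really are, and whether the degree has to be that high.

\subsection{Perfect matchings in hypergraphs}
Write $\delta_\ell(H)$ for the least number of edges containing an $\ell$-set of vertices. Let $\PM(k,\ell,\delta)$ be the perfect matching problem for $n$-vertex $k$-graphs with $\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}$, and let $c^*_{k,\ell}$ be the infimum of the $\delta$ that force a perfect fractional matching for large $n$. The \emph{space barrier}, which consists of all $k$-sets meeting a fixed set of $n/k-1$ vertices, shows that $c^*_{k,\ell}\ge1-(1-1/k)^{k-\ell}$.

For $k\ge3$, Szyma\'nska~\cite{Szy} proved NP-completeness below this value. Keevash, Knox and Mycroft~\cite{KKM} conjectured membership of P above it, and proved this for $\ell=k-1$; see also Han~\cite{Han}. Han and Treglown~\cite[Theorem 1.3]{HT} obtained membership of P for $\delta>\max\{1/3,c^*_{k,\ell}\}$, and Gan and Han~\cite{GH} removed the term $1/3$. Feige's inequality, recently proved in~\cite{Fu,NW}, gives
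\begin{equation}\label{eq:cstar}
c^*_{k,\ell}=1-(1-1/k)^{k-\ell}
\end{equation}
through a connection found in~\cite{AFHRRS}; see~\cite[Theorem 1]{MS}. So the conjecture is now a theorem.

Our first result identifies the complexity of the problem in the tractable range. The function $\MOD_\Lambda$ tests whether the number of ones in its input is divisible by $\Lambda$. The class $\AC[\Lambda]$ consists of the problems solved by circuits of constant depth and polynomial size with NOT gates and unbounded fan-in AND, OR and $\MOD_\Lambda$ gates. It depends only on the prime factors of $\Lambda$, and $\ACC$ is the union of these classes. A hypergraph is given by its edge indicators, and a circuit has to be correct only on inputs that satisfy the degree condition. All our circuits can be constructed in logarithmic space, so our upper bounds imply membership of P.

\begin{theorem}\label{thm:pm}
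Let $1\le\ell<k$ and $1-(1-1/k)^{k-\ell}<\delta\le1$, and put $\Lambda:=\mathrm{lcm}(1,\dots,\lfloor1/\delta\rfloor)$.
\begin{enumerate}
\item[(i)] $\PM(k,\ell,\delta)$ is in $\AC[\Lambda]$.
\item[(ii)] For every prime $p<1/\delta$, there is an $\AC$ many-one reduction from $\MOD_p$ to $\PM(k,\ell,\delta)$.
\end{enumerate}
Hence, unless $1/\delta$ is a prime, $\PM(k,\ell,\delta)$ is complete for $\AC[\Lambda]$ under constant-depth oracle reductions.
\end{theorem}

Thus, above the space barrier, the problem is equivalent to parity for $1/3<\delta<1/2$, and to counting modulo $6$ for $1/5<\delta<1/3$, and so on. Smolensky~\cite{Smo} proved that $\MOD_p\notin\AC[p']$ for distinct primes $p,p'$. So the problem is unconditionally outside $\AC$ when $\delta<1/2$, and outside every $\AC[p]$ with $p$ prime when $\delta<1/3$.

\subsection{Perfect packings in graphs}
Let $F$ be a graph with $m$ vertices and chromatic number $r\ge2$, and let $\sigma$ be the least size of a class in an $r$-colouring of $F$. The \emph{critical chromatic number} is $\chi_{cr}(F):=(r-1)m/(m-\sigma)$. Write $\Pack(F,\delta)$ for the perfect $F$-packing problem in $n$-vertex graphs with minimum degree at least $\delta n$.

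Here the space barrier lies at $1-1/\chi_{cr}(F)$. Han and Treglown~\cite[Theorem 1.11]{HT} proved that $\Pack(F,\delta)$ is in P above this value, which answered a question of Yuster~\cite{Yus}. K\"uhn and Osthus~\cite{KO} proved NP-completeness for every smaller $\delta$ in two cases: when $F$ is a clique with at least three vertices, and when $F$ is complete multipartite with at most one singleton class. For cliques, Gan, Han and Hu~\cite{GHH} gave a fixed-parameter algorithm for minimum degree a constant below the barrier.

These results suggest that the space barrier is always the boundary of tractability. We show that it is not. Call $F$ \emph{edge-critical} if deleting some edge lowers its chromatic number.

\begin{theorem}\label{thm:eps}
Let $F$ be an edge-critical graph with $\chi(F)=r\ge3$. Suppose that in some $r$-colouring of $F$ one class is a singleton and the other $r-1$ classes do not all have the same size. Then there is an $\eps>0$ such that $\Pack(F,\delta)$ is in P for all $\delta\ge1-1/\chi_{cr}(F)-\eps$.
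\end{theorem}

The smallest example is $K_4^-$, where $K_m^-$ denotes $K_m$ with one edge removed. Theorem~\ref{thm:eps} applies to every non-complete, complete multipartite graph with two singleton classes. These are exactly the cases that~\cite{KO} left open.

\begin{corollary}
Assume $\mathrm P\ne\mathrm{NP}$, and let $F$ be a complete multipartite graph with at least three vertices and two classes. Then $\Pack(F,\delta)$ is NP-complete for all $\delta<1-1/\chi_{cr}(F)$ if and only if $F$ is a clique or has at most one singleton class.
\end{corollary}

For graphs that are close to cliques we find the true threshold.

\begin{theorem}\label{thm:exact}
For every $\alpha\in\mathbb N$ there is a $c>0$ with the following property. Let $F$ be a non-complete graph with $m$ vertices, independence number at most $\alpha$ and chromatic number $r\ge(1-c)m$. Put
\[
\tau:=1-\frac{m-2}{(r-2)m}.
\]
Then $\Pack(F,\delta)$ is in P for $\delta>\tau$ and is NP-complete for $\delta<\tau$.
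\end{theorem}

For these graphs $1-1/\chi_{cr}(F)=1-\frac{m-1}{(r-1)m}>\tau$. The theorem covers every sufficiently large clique from which a fixed non-empty set of edges has been removed. For instance, when $m$ is large the threshold for $K_m^-$ is $1-\frac{m-2}{m(m-3)}$. To our knowledge, these are the first graphs whose threshold has been determined and lies strictly between $0$ and the space barrier.

\subsection{Perfect packings in hypergraphs}
For a $k$-graph $F$, define $\Pack(F,\delta)$ by the condition $\delta_{k-1}(H)\ge\delta n$. If $F$ is $k$-partite, let $\sigma(F)$ be the least proportion of its vertices in one class of a $k$-partition. For $k\ge3$, it is shown in~\cite[Theorems 1.12 and 1.13]{HT} that $\Pack(F,\delta)$ is in P for $\delta>\sigma(F)$, and is NP-complete for $0\le\delta<\sigma(F)$ when $F$ is complete $k$-partite.

As in~\cite{HT}, let $\delta(F,\ell,D)$ be the infimum of the $\delta$ for which $\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}$ forces, for large $n$, an $F$-packing that misses at most $D$ vertices.

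\begin{theorem}\label{thm:acc}
Let $F$ be a $k$-graph with $m$ vertices and at least one edge. Let $1\le\ell<k$, $D\in\mathbb N$, $\delta>\delta(F,\ell,D)$ and $\zeta>0$. The perfect $F$-packing problem is in $\ACC$ for $k$-graphs $H$ with $\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}$ in which every vertex lies in at least $\zeta n^{m-1}$ copies of $F$.

In particular, $\Pack(F,\delta)$ is in $\ACC$ if $F$ is a graph and $\delta>1-1/\chi_{cr}(F)$, or if $k\ge3$, $F$ is $k$-partite and $\delta>\sigma(F)$.
\end{theorem}

For most complete $k$-partite $k$-graphs the last range cannot be extended even to its endpoint. This contrasts with matchings, where the endpoint is tractable~\cite{Han}.

\begin{theorem}\label{thm:end}
Let $k\ge3$, and let $F$ be a complete $k$-partite $k$-graph with at least two classes of size at least two. Then the perfect $F$-packing problem is NP-complete for $k$-graphs with $\delta_{k-1}(H)\ge\sigma(F)n+\sqrt n/4$.
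\end{theorem}

\subsection{A general tool for complexity results}
All our upper bounds use Theorem~\ref{thm:struct}. Under a robust fractional matching condition, it says that the absence of a perfect matching is explained by weights from a bounded abelian group. These weights can be recovered in constant depth from boundedly many vertices. Unlike~\cite[Theorem 3.1]{HT}, the theorem assumes neither a good partition nor a bound on a coset group.

Certificates of this kind originate in~\cite{KKM}. Our proof uses the lattice-based absorbing method of~\cite{Han,HT}, which builds on~\cite{RRS,LM}. We follow~\cite{GH} in setting aside poorly reachable vertices, and our hypotheses resemble the space and cover conditions of Lang~\cite{Lang}.

Below the space barrier the fractional condition can fail. We show that the graph is then close to $r$-partite, and that the problem reduces to maximum matchings inside the parts.

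Section~\ref{sec:hard} contains the hardness proofs. The structural theorem is stated in Section~\ref{sec:struct} and proved in Section~\ref{sec:proof}. We deduce the circuit upper bounds in Section~\ref{sec:circ}, and treat graphs below the barrier in Sections~\ref{sec:tools} and~\ref{sec:graph}. Throughout, $x\ll y$ means that $x$ is sufficiently small in terms of $y$, and $x^+:=\max\{x,0\}$. Inputs of bounded order are handled by brute force.

\section{Proofs of the hardness results}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:pm}(ii)]
Since $\delta<1/p\le1/2$, we have $k\ge3$. Let $z_1,\dots,z_N$ be the input bits, padded with zeros so that $k\mid N$. Create $N$ vertices with weights $z_1,\dots,z_N\in\Z_p$. For every tuple in $\Z_p^k$ with sum zero, add $CN$ disjoint $k$-sets of new vertices carrying these weights, where $C$ is a large constant. The edges of $H$ are all $k$-sets of total weight zero. Each edge indicator depends on at most $k$ input bits.

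Every weight occurs at least $(n-N)/p$ times. So $\delta_{k-1}(H)\ge(n-N)/p-k\ge\delta n$, and double counting gives $\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}$.

If $H$ has a perfect matching, then $\sum z_i=0$ in $\Z_p$. Conversely, suppose $\sum z_i=0$, and start from the matching formed by the added sets. While two uncovered vertices have non-zero weights $x$ and $y$, exchange them with the first two vertices of an unchanged added set of type $(x+y,0,-x-y,0,\dots,0)$. This set remains an edge, and fewer uncovered vertices have non-zero weight. The uncovered vertices always have total weight zero, so after at most $N$ steps each of them has weight zero. They can then be divided into edges.
\end{proof}

The next two reductions plant a hard instance in a space barrier, as in~\cite{KO,Szy}. The first gives the hardness part of Theorem~\ref{thm:exact}, because an $r$-colouring of $F$ has at least $2r-m\ge3$ singleton classes there.

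\begin{proposition}\label{prop:hard}
Let $F$ have $m$ vertices, chromatic number $r$, and an $r$-colouring with at least three singleton classes. Then $\Pack(F,\delta)$ is NP-complete for $\delta<1-\frac{m-2}{(r-2)m}$.
\end{proposition}

\begin{proof}
We reduce from the perfect triangle packing problem~\cite{HK}. Let $G_0$ have $3t$ vertices, and put $L:=Ct$ for a large constant $C$. Form sets $B_1,\dots,B_{r-2},R$ by distributing the vertices of $N:=t+(r-2)L$ disjoint copies of $F$ as follows.
\begin{itemize}
\item For $t$ copies, put three singleton classes in $B_1$, and one further class in each of $B_2,\dots,B_{r-2}$. Identify these $3t$ vertices of $B_1$ with $V(G_0)$.
\item For each other copy, put two singleton classes in $R$ and one further class in each $B_i$. Use each cyclic shift of this assignment $L$ times.
\end{itemize}
The graph $G$ has all edges between different sets, all edges inside $R$, and the edges of $G_0$. As $|B_i|\le(m-2)L+mt$ and $n\ge m(r-2)L$, its minimum degree is at least $\delta n$. By construction, a perfect triangle packing of $G_0$ gives a perfect $F$-packing of $G$.

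Conversely, take a perfect $F$-packing, and put $j(F'):=2-|V(F')\cap R|$ for each of its copies $F'$. These numbers sum to $2N-|R|=2t$. Suppose $j=j(F')\ge1$. The part of $F'$ outside $B_1$ can be coloured with $r-1-j$ colours, so the part inside $B_1$ needs at least $j+1$. Thus $F'$ uses at least $j+1\ge3j/2$ vertices of $G_0$, and it uses exactly $3j/2$ only if they form a triangle. Since $G_0$ has just $3t$ vertices, equality holds for all these copies, and the triangles cover $G_0$.
\end{proof}

For Theorem~\ref{thm:end} we raise the codegree by adding a sparse algebraic hypergraph. Gao, Han and Zhao~\cite{GHZ} strengthened the space barrier in this way, using a construction of Mubayi~\cite{Mub}. We also need the added edges not to interact with the planted instance.

\begin{proof}[Proof of Theorem~\ref{thm:end}]
Let $F$ have $m$ vertices and a smallest class of size $a$, and put $\sigma:=a/m\le1/3$. Let $H_0$ be an instance of $\Pack(F,0)$ with $N$ vertices, where $m\mid N$. Choose a prime $p$ between $2(N+k+m)$ and $4(N+k+m)$.

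In the group $\Z_2\times\Z_p\times\Z_p$ let $S:=\{(1,x,x^2):x\in\Z_p\}$, and identify $V(H_0)$ with a set $X$ of elements of the form $(0,0,y)$. Obtain $B$ from the group by deleting fewer than $m$ elements outside $X$, so that $m-a$ divides $|B|-N$. Add a set $A$ of $a(|B|-N)/(m-a)$ new vertices. The edges of $H$ are the $k$-sets meeting $A$, the edges of $H_0$, and the \emph{sum edges}, which are the $k$-subsets of $B$ whose sum lies in $S$. We have $\sigma n=|A|+\sigma N$ and $n\le3p^2$, so
\[
\delta_{k-1}(H)\ge|A|+p-k-m\ge\sigma n+p/2\ge\sigma n+\sqrt n/4.
\]

Let $K$ be the complete $k$-partite $k$-graph with class sizes $1,\dots,1,2,2$. We claim that every copy of $K$ in $H[B]$ lies in $X$. In cyclic order, its four edges have sums $s_1,\dots,s_4$, where $s_1+s_3=s_2+s_4$ and consecutive sums are distinct. By the first coordinate, the number of sum edges among them is even.
\begin{itemize}
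\item With four sum edges, the last two coordinates force $\{s_1,s_3\}=\{s_2,s_4\}$, which is impossible.
\item With exactly two, which are consecutive, the second coordinate forces their sums to be equal, which is impossible.
\item With exactly two, which are opposite, the other two edges put all vertices in $X$. But $X$ contains no sum edge.
\end{itemize}
So all four edges belong to $H_0$, as claimed.

Now suppose that a copy of $F$ has $a-j$ vertices in $A$, where $j\ge1$. Every class meets $B$, and at least two classes have two or more vertices in $B$. For $a=1$ this is our hypothesis. For $a\ge2$ it holds because reducing a class to one vertex of $B$ takes at least $a-1$ vertices of $A$, and $k\ge3$. So every vertex of the copy in $B$ lies in a copy of $K$ in $H[B]$, and hence in $X$. The copy therefore uses $m-a+j\ge j/\sigma$ vertices of $X$, with equality only if it lies inside $X$.

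In a perfect packing of $H$, the values of $j$ for such copies sum to at least $\sigma n-|A|=\sigma N$. Hence these copies form a perfect packing of $H_0$. Conversely, $H-X$ has a perfect packing in which every copy has a smallest class in $A$. So every perfect packing of $H_0$ extends to $H$.
\end{proof}

\section{The general structural theorem}\label{sec:struct}

We state the theorem for matchings in $h$-graphs, where $h\ge2$. For packings we apply it to the \emph{$F$-hypergraph} of the host, whose edges are the vertex sets of the copies of $F$. If $w$ is a function on the vertices, then $w(S)$ denotes its sum over a set $S$, and $w(M)$ its sum over the vertices of a matching $M$.

\subsection{Spacious classes}
A class $\cC$ of $h$-graphs is \emph{spacious} if there is a $\zeta>0$ with the following property. For every $\eps>0$ there is a $\mu>0$ such that every $H\in\cC$ of sufficiently large order $n$ satisfies:
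\begin{itemize}
\item[(S1)] every vertex lies in at least $\zeta n^{h-1}$ edges;
\item[(S2)] if $V'\subseteq V(H)$, $|V'|\ge(1-\zeta)n$, and $y:V'\to[0,1]$ has $y(V')\le(1-\eps)|V'|/h$, then at least $\mu n^h$ edges $e\subseteq V'$ have $y(e)<1$.
\end{itemize}

\subsection{Barriers}
A \emph{$q$-barrier} in $H$ consists of an abelian group $T$ with $|T|\le q$, a map $w:V(H)\to T$, and a set $Y$ of at most $q$ vertices, such that:
\begin{itemize}
\item[(B1)] $w(e)=0$ for every edge $e$ disjoint from $Y$;
\item[(B2)] no matching $M$ with fewer than $|T|$ edges has $w(M)=w(V(H))$.
\end{itemize}

\begin{fact}\label{fact:pigeon}
Every list of elements of a finite abelian group $T$ has a sublist with the same sum and fewer than $|T|$ terms.
\end{fact}

Indeed, the partial sums of a shortest such sublist are distinct. It follows that (B2) alone rules out a perfect matching.

\subsection{Statement of the general structural theorem}

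\begin{theorem}[Structural Theorem]\label{thm:struct}
For every spacious class $\cC$ there is a $q$ such that every sufficiently large $H\in\cC$ has either a perfect matching or a $q$-barrier, but not both.
\end{theorem}

\section{Proof of Theorem~\ref{thm:struct}}\label{sec:proof}

Fix a spacious class $\cC$ of $h$-graphs with constant $\zeta$. Let $H\in\cC$ be large, with vertex set $V$ and $n:=|V|$.

\begin{lemma}\label{lem:almost}
Let $\eps>0$. If $n$ is large and $|V'|\ge(1-\zeta)n$, then $H[V']$ has a matching that misses at most $3\eps n$ vertices.
\end{lemma}

\begin{proof}
Take $\mu$ from (S2), and let $\eps'\ll\mu,\eps,1/h$. The weak regularity lemma~\cite{Chung} divides all but boundedly many vertices of $V'$ into a bounded number $t\ge1/\eps'$ of clusters of equal size $n'$, so that all but $\eps't^h$ of the $h$-sets of clusters are $\eps'$-regular. Let $R$ be the $h$-graph of regular $h$-sets of density at least $2\eps'$. Fewer than $\mu n^h$ edges of $H[V']$ fail to run across an edge of $R$.

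Take a minimum fractional vertex cover of $R$. Give each vertex of $V'$ the value of its cluster, or $0$ if it has none. By (S2), the cover has total weight more than $(1-\eps)t/h$. By duality, $R$ has a fractional matching $f$ of this size. For each edge $E$ of $R$, choose $\lfloor(1-\eps)f(E)n'\rfloor$ disjoint edges of $H$ across $E$. Regularity lets us do this greedily, since every cluster keeps at least $\eps n'$ unused vertices.
\end{proof}

We need two results on reachability, a notion from~\cite{LM}. Vertices $u,v$ of an $n$-vertex $h$-graph are \emph{$(\beta,t)$-reachable} if, for at least $\beta n^{th-1}$ sets $S$ of size $th-1$, both $S\cup\{u\}$ and $S\cup\{v\}$ span perfect matchings. A set is \emph{$(\beta,t)$-closed} if all its pairs are $(\beta,t)$-reachable. The \emph{index vector} $\bfi(S)$ lists the sizes of the intersections of $S$ with the parts of a given partition. A set $A$ \emph{absorbs} a disjoint set $S$ if both $A$ and $A\cup S$ span perfect matchings.

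\begin{lemma}[{\cite[Lemma 6.3 and Claim 4.2]{HT}}]\label{lem:HT}
Let $c\ge2$, $t:=2^{c-1}$ and $1/n\ll\beta\ll\alpha\ll\rho,1/c,1/h$. Suppose that, in an $n$-vertex $h$-graph, every vertex is $(\alpha,1)$-reachable to at least $\rho n$ vertices, and any $c+1$ vertices include an $(\alpha,1)$-reachable pair. Then the vertex set has a partition into at most $c$ parts that are $(\beta,t)$-closed and have size at least $(\rho-\alpha)n$.

Moreover, for each $\mu>0$ there is a $\mu'>0$ such that, for large $n$, every $h$-set whose index vector is that of at least $\mu n^h$ edges is absorbed by at least $\mu'n^{th^2}$ sets of size $th^2$.
\end{lemma}

\begin{lemma}\label{lem:weight}
There is a $q_0$, depending only on $\zeta$ and $h$, such that every large $H\in\cC$ admits a map $w$ from $V$ to an abelian group $T$ of order at most $q_0$ with the following property. If $|U|\le hq_0$ and $w(U)=w(V)$, then $H-U$ has a perfect matching.
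\end{lemma}

\begin{proof}
Put $c:=\lceil2/\zeta\rceil$. Let $q_0$ be the largest order of a finite group $\Z^s/L$, where $s\le c$ and $L$ is generated by non-negative vectors with coordinate sum $h$. Choose
\[
1/n\ll\eps\ll\xi\ll\mu\ll\beta\ll\alpha\ll\rho\ll\zeta,1/q_0,1/h.
\]

\emph{The partition.} Call two vertices \emph{close} if their links share at least $n^{h-1}/c^2$ sets. By (S1) and inclusion--exclusion, any $c+1$ vertices include a close pair. As long as some remaining vertex is close to fewer than $\rho n$ remaining vertices, delete it together with those vertices. The vertices that trigger the deletions are pairwise not close, so the deleted set $X$ has size at most $2c\rho n$. Close vertices are $(\alpha,1)$-reachable in $H-X$. So Lemma~\ref{lem:HT} partitions $V\setminus X$ into sets $V_1,\dots,V_s$, with $s\le c$, each of size at least $\rho n/2$.

\emph{The group.} Call a vector \emph{robust} if it is the index vector of at least $\mu n^h$ edges of $H-X$. Let $L\subseteq\Z^s$ be generated by the robust vectors. We claim that $T:=\Z^s/L$ is finite.

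Otherwise some $f\in\mathbb R^s$ with $\|f\|_\infty=1$ is orthogonal to $L$; say $|f_1|=1$. Regard $f$ as a function on $V\setminus X$. By deleting either no vertices or $\lceil\rho n/2\rceil$ vertices of $V_1$, we obtain $V'\subseteq V\setminus X$ with $|f(V')|\ge\rho n/4$. We may assume that $f(V')<0$. Then $y:=(1+f)/h$ satisfies $y(V')\le(1-\rho/4)|V'|/h$. Every edge with a robust index vector has $y(e)=1$, and there are at most $(h+1)^c\mu n^h$ other edges in $V'$. This contradicts (S2), as $\mu\ll\rho$. Hence $|T|\le q_0$.

For $v\notin X$ put $w(v):=\bfi(\{v\})+L$. By (S1), each $v\in X$ lies in at least $\zeta n/(2h)$ edges that pairwise meet only in $v$ and contain no other vertex of $X$. By the pigeonhole principle, we can define $w(v)$ so that at least $\zeta n/(2hq_0)$ of these edges have weight zero.

\emph{The matching.} Let $U$ be as in the statement, and put $b:=2^{c-1}h^2$. Select each $b$-subset of $V\setminus(X\cup U)$ independently with probability $\xi n^{1-b}$. The expected number of intersecting pairs is at most $b\xi^2n$. Discard the sets in such pairs, and those that span no perfect matching. By Lemma~\ref{lem:HT} and the inequalities of Chernoff and Markov, some outcome is a family $\mathcal A$ of at most $2\xi n$ disjoint sets such that every $h$-set in $V\setminus X$ with a robust index vector is absorbed by at least $\xi^2n$ members of $\mathcal A$.

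Now choose three matchings in turn, disjoint from each other, from $U$ and from the members of $\mathcal A$:
\begin{itemize}
\item $M_1$ lies in $H-X$ and has $\lceil\sqrt\eps n\rceil$ edges of each robust index vector;
\item $M_2$ covers $X\setminus U$ with at most $|X|$ edges of weight zero;
\item $M_3$ covers all remaining vertices except for a set $W_0$ of size at most $3\eps n$.
\end{itemize}
The first two can be chosen greedily, and the third exists by Lemma~\ref{lem:almost}.

Let $M$ consist of $M_3$ and a perfect matching of each member of $\mathcal A$. As $w(V\setminus U)=w(M_1)=w(M_2)=0$, we have $w(M)+w(W_0)=0$. By Fact~\ref{fact:pigeon}, some $M'\subseteq M$ with fewer than $q_0$ edges has $w(M')=w(M)$. The set $W:=W_0\cup V(M')$ avoids $X$ and has weight zero, so $\bfi(W)\in L$.

There are only boundedly many possible sets of robust vectors. Hence $\bfi(W)$ is an integer combination of robust vectors with coefficients $O(\eps n)$, where the implied constant depends only on $c$ and $h$. Adding $\bfi(V(M_1))$ makes all coefficients non-negative. So $W\cup V(M_1)$ splits into $O(\sqrt\eps n)$ sets of size $h$ with robust index vectors. Absorb these into distinct members of $\mathcal A$ that avoid $V(M')$. Together with $M_2$ and the unaffected edges of $M$, this gives a perfect matching of $H-U$.
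\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
Suppose that $H$ has no perfect matching, and take $w$ and $T$ from Lemma~\ref{lem:weight}. By that lemma and Fact~\ref{fact:pigeon}, no matching has weight $w(V)$.

Call $g\in T$ \emph{common} if $H$ has $2hq_0$ disjoint edges of weight $g$, and let $T'$ be the subgroup generated by the common elements. Every element of $T'$ is a sum of fewer than $q_0$ common elements. So a matching $M$ with fewer than $q_0$ edges and $w(V)-w(M)\in T'$ could be extended greedily to a matching of weight $w(V)$. Hence the induced map into $T/T'$ satisfies (B2).

For each $g$ that is not common, take a maximal matching of edges of weight $g$. Let $Y$ be the set of all vertices of these matchings. Then $|Y|\le2h^2q_0^2=:q$. Every edge disjoint from $Y$ has a common weight, which gives (B1).
\end{proof}

\section{Proofs of Theorems~\ref{thm:pm} and~\ref{thm:acc}}\label{sec:circ}

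\begin{lemma}\label{lem:circuit}
Let $\cC$ be a spacious class of $h$-graphs, and let $q,\Lambda\in\mathbb N$. Suppose that every large member of $\cC$ without a perfect matching has a $q$-barrier in which
\begin{equation}\label{eq:order}
\Lambda\,(w(u)-w(v))=0\quad\text{for all }u,v\notin Y.
\end{equation}
Then the perfect matching problem on $\cC$ is in $\AC[\Lambda]$. In particular, it is in $\ACC$ for every spacious class.
\end{lemma}

\begin{proof}
Choose $b$ with $(1-\zeta/2)^b\le\zeta/4$. A \emph{seed} consists of:
\begin{itemize}
\item an abelian group $T$ of order at most $q$;
\item a set $Y$ of at most $q$ vertices, with weights in $T$;
\item $(h-1)$-sets $S_1,\dots,S_b$, and elements $t_1,\dots,t_b\in T$.
\end{itemize}
There are polynomially many seeds. Each seed extends its weights to a map $w:V\to T$ in two rounds. First, let $V_1$ be the set of $v\notin Y$ that form an edge with some $S_i$, and put $w(v):=-t_i$ for the least such $i$. Second, for each other $v\notin Y$, put $w(v):=-w(S)$, where $S$ is the lexicographically first subset of $V_1$ that forms an edge with $v$. If there is no such $S$, put $w(v):=0$. This map is computable in $\AC$.

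Every $q$-barrier arises from a seed. To see this, choose $S_1,\dots,S_b$ independently and uniformly among the $(h-1)$-subsets of $V\setminus Y$, and put $t_i:=w(S_i)$. By (S1), each $v\notin Y$ forms an edge with a given $S_i$ with probability at least $\zeta/2$. So for some choice, $V_1$ misses at most $\zeta n/4$ vertices of $V\setminus Y$. By (S1) again, every vertex then forms an edge with a subset of $V_1$. Now (B1) shows that both rounds reproduce $w$.

Our circuit answers ``no'' exactly when some seed gives a map that satisfies \eqref{eq:order} and (B2). This answer is correct by the hypothesis and Fact~\ref{fact:pigeon}. Condition \eqref{eq:order} can be tested in $\AC$, and so can (B2) once $w(V)$ is known. Fix $v_0\notin Y$, and let $n_g$ be the number of vertices of weight $g$ outside $Y$. Then
\[
w(V)=w(Y)+(n-|Y|)\,w(v_0)+\sum_{g\in T}n_g\,(g-w(v_0)).
\]
The number $n$ is fixed for the circuit. By \eqref{eq:order}, the last sum depends only on the residues of the $n_g$ modulo $\Lambda$, and these can be found with $\MOD_\Lambda$ gates.

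For the final statement, apply Theorem~\ref{thm:struct} and take $\Lambda:=q!$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $F$ be an $m$-vertex $k$-graph. Suppose that either $\delta>\delta(F,\ell,D)$ for some $D$, or $F$ is an edge and $\delta>c^*_{k,\ell}$. Then the $F$-hypergraphs of the $k$-graphs $H$ with $\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}$ satisfy (S2) for all small enough $\zeta$.
\end{lemma}

\begin{proof}
Let $\delta_0$ be the relevant threshold, and put $\gamma:=(\delta-\delta_0)/3$. In the second case put $D:=0$. For small $\zeta$, the $k$-graph $H[V']$ has relative minimum $\ell$-degree at least $\delta_0+2\gamma$.

Given $\eps$, let $Q$ be a large constant divisible by $m$, and let $W$ be a random $Q$-subset of $V'$. By standard concentration and a union bound over the $\ell$-subsets of $W$, with probability at least $1/2$ we have both that $H[W]$ has relative minimum $\ell$-degree at least $\delta_0+\gamma$ and that $y(W)<(Q-D)/m$. In that event $H[W]$ has a fractional $F$-packing of size at least $(Q-D)/m$, so $W$ contains a copy of $F$ of $y$-weight less than $1$. Double counting gives at least $\frac12\binom{|V'|}m/\binom Qm$ such $m$-sets.
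\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pm}(i)]
The degree condition gives (S1), and Lemma~\ref{lem:sample} with \eqref{eq:cstar} gives (S2). So a large input without a perfect matching has a $q$-barrier. By enlarging $Y$ and $q$, we may assume that every weight which occurs outside $Y$ occurs there at least $\ell$ times.

Let $u,v\notin Y$, and suppose that $w(u)-w(v)$ has order $t\ge2$. For $0\le j<\min\{t,\ell+1\}$, choose an $\ell$-set $S_j\subseteq V\setminus Y$ with $j$ vertices of weight $w(u)$ and $\ell-j$ of weight $w(v)$. The weights $w(S_j)$ are distinct. So, by (B1), each $(k-\ell)$-subset of $V\setminus Y$ forms an edge with at most one $S_j$. It follows that
\[
\min\{t,\ell+1\}\,\delta\le1+O(1/n).
\]
By Bernoulli's inequality, $(1-1/k)^{-(k-\ell)}\ge1+\frac{k-\ell}{k-1}\ge1+\frac1\ell$, and therefore $\delta>1/(\ell+1)$. For large $n$ we conclude that $t\le\lfloor1/\delta\rfloor$. Thus \eqref{eq:order} holds, and Lemma~\ref{lem:circuit} applies.
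\end{proof}

We shall use supersaturation in the following form~\cite{Erd}. If $J$ is a set of $\Omega(n^r)$ ordered $r$-tuples of distinct vertices and $b_1,\dots,b_r$ are fixed, then there are $\Omega(n^{b_1+\dots+b_r})$ choices of disjoint sets $B_i$ with $|B_i|=b_i$ and $B_1\times\dots\times B_r\subseteq J$.

\begin{fact}\label{fact:cover}
Let $F$ have $m$ vertices. Suppose that $F$ is a $k$-partite $k$-graph and $\delta>0$, or that $F$ is an $r$-chromatic graph and $\delta>1-1/(r-1)$. Then in every large input to $\Pack(F,\delta)$, each vertex lies in $\Omega(n^{m-1})$ copies of $F$.
\end{fact}

\begin{proof}
In the first case let $J$ be the input and put $r:=k$. In the second let $J$ be the $r$-graph of its $r$-cliques. Each vertex $v$ lies in $\Omega(n^{r-1})$ edges of $J$, and each $(r-1)$-subset of an edge lies in $\Omega(n)$ edges. Apply supersaturation to the tuples $(u_1,\dots,u_r)$ that avoid $v$ and for which both $\{u_1,\dots,u_r\}$ and $\{u_1,\dots,u_{r-1},v\}$ are edges of $J$. Take the $b_i$ to be the class sizes of $F$, and then replace one vertex of $B_r$ by $v$.
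\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
The $F$-hypergraph is computable in $\AC$. By the hypothesis and Lemma~\ref{lem:sample}, these hypergraphs form a spacious class, so Lemma~\ref{lem:circuit} applies. For the two special cases, use Fact~\ref{fact:cover} and the following bounds, valid for a suitable $D=D(F)$. For graphs, $\delta(F,1,D)\le1-1/\chi_{cr}(F)$ by Shokoufandeh and Zhao~\cite{SZ}. For $k$-partite $k$-graphs, $\delta(F,k-1,D)\le\sigma(F)$ by Mycroft~\cite[Theorem 1.5]{Myc}.
\end{proof}

\section{Tools for Theorems~\ref{thm:eps} and~\ref{thm:exact}}\label{sec:tools}

We treat the two theorems together. Let $F$ have $m$ vertices, and put $s:=r-1$. Fix an $r$-colouring with class sizes $a_1\ge\dots\ge a_r=1$, and put $P_j:=a_1+\dots+a_j$. Write
\[
\delta=1-d/m,\qquad\lambda:=sd-(m-1),\qquad N:=n/m,\qquad\Delta:=dN.
\]
We may assume that $m\mid n$. A vertex \emph{misses} itself and every vertex not adjacent to it, so each vertex of an input $G$ misses at most $\Delta$ vertices. The space barrier corresponds to $\lambda=0$. By lowering $\delta$ we may assume that $\lambda>0$, and hence $d>1$. We choose constants as follows.

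\smallskip\noindent
\emph{Case A (Theorem~\ref{thm:eps}).} Use the given colouring, put $a:=m$, and take $\lambda\ll\theta\ll1/m$.

\smallskip\noindent
\emph{Case B (Theorem~\ref{thm:exact}).} Put $a:=\alpha+1$ and take $c\ll\theta\ll1/a$. Here $a_{r-1}=1$, and $\delta>\tau$ means that $d<(m-2)/(r-2)$. So both $\lambda$ and $d-1$ are less than $(m-r)/(r-2)\le2c$. Note that $\theta$ does not depend on $m$.

\smallskip
In both cases $\lambda\ll\theta\ll1/a$, the independence number of $F$ is less than $a$, and
\begin{equation}\label{eq:star}
jd<P_j\qquad\text{for }1\le j\le r-2.
\end{equation}
In Case A this holds because $a_1,\dots,a_s$ are not all equal and $\lambda$ is small. In Case B it holds because $P_j\ge j(m-2)/(r-2)$.

\subsection{Cores}
An \emph{$\eta$-core} in $G$ is a family of disjoint sets $I_1,\dots,I_s$, each spanning at most $\eta n^2$ edges, with $\sum_j|I_j|\ge s\Delta-6a\lambda N$. The next proof tests a fractional cover against a greedily chosen clique, in the manner of Keevash and Mycroft~\cite{KM}.

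\begin{lemma}\label{lem:core}
For every $\eta>0$, the $F$-hypergraphs of the inputs with no $\eta$-core form a spacious class.
\end{lemma}

\begin{proof}
Since $sd<m$, Fact~\ref{fact:cover} gives (S1). Choose $\zeta$ so small that, for $|V'|\ge(1-\zeta)n$ and $N':=|V'|/m$, we have
\[
j\Delta\le P_jN'\quad(j\le r-2)\qquad\text{and}\qquad s\Delta\le(m-1+2\lambda)N'.
\]
This is possible by \eqref{eq:star}. Let $y:V'\to[0,1]$ satisfy $y(V')\le(1-\eps)N'$, and choose $\mu\ll\mu_0\ll\dots\ll\mu_r\ll\eps,\eta,1/m$.

Call an $r$-clique in $V'$ \emph{cheap} if its vertices can be ordered as $v_1,\dots,v_r$ so that $\sum_ja_jy(v_j)<1-\eps/2$. Suppose that there are at least $\mu_0n^r$ cheap cliques. Divide $[0,1]$ into intervals of length at most $\eps/(2m)$, and keep the ordered cliques with the most frequent sequence of intervals. Supersaturation then gives $\mu n^m$ vertex sets of copies of $F$ with $y$-weight less than $1$, as (S2) requires. So we may assume that there are fewer than $\mu_0n^r$ cheap cliques, and we shall find an $\eta$-core.

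Call a $j$-set \emph{bad} if it lies in at least $\mu_jn^{r-j}$ cheap cliques. The empty set is not bad, and an $r$-set is bad exactly when it is a cheap clique. A $j$-set that is not bad lies in at most $r\mu_jn/\mu_{j+1}$ bad $(j+1)$-sets.

Choose $x_1,\dots,x_r\in V'$ in turn. Let $x_j$ minimise $y$ among the common neighbours of $x_1,\dots,x_{j-1}$, subject to no subset of $\{x_1,\dots,x_j\}$ being bad. Over all steps, the last condition excludes a set $W$ of at most $\mu_rn$ vertices. As $s\Delta\le(m-1/2)N'$, a choice is always available. Put $y_j:=y(x_j)$. Then $y_1\le\dots\le y_r$, and
\[
t:=\sum_ja_jy_j-(1-\eps/2)\ge0.
\]
Put $g_j:=y_{j+1}-y_j$ and $g:=g_s$.

For $v\in V'$, let $j(v)$ be the least $j\le s$ such that $x_j$ misses $v$, or $r$ if there is none. If $v\notin W$, then $y(v)\ge y_{j(v)}$. Let $z(v):=(y(v)-y_{j(v)})^+$, and let $c_j\le j\Delta$ be the number of $v$ with $j(v)\le j$. Summation by parts gives
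\[
y(V')\ge N'\sum_{j\le r}a_jy_j+\sum_{j\le s}(P_jN'-c_j)g_j+z(V')-|W|.
\]
In the second sum the terms with $j<s$ are non-negative, and $P_sN'-c_s\ge s\Delta-c_s-2\lambda N'$. Since $|W|<\eps N'/2$, we obtain
\[
tN'+(s\Delta-c_s)g+z(V')<2\lambda N'g.
\]
Hence $g>0$, $t\le g/2$, $s\Delta-c_s\le2\lambda N$ and $z(V')\le2\lambda Ng$.

Let $I_j$ be the set of $v\in V'$ that have $z(v)<g/(2a)$ and are missed by $x_j$ but by no other vertex among $x_1,\dots,x_s$. At most $s\Delta-c_s$ vertices are missed by two of $x_1,\dots,x_s$, and at most $4a\lambda N$ have $z(v)\ge g/(2a)$. So $\sum_j|I_j|\ge s\Delta-6a\lambda N$.

Let $uv$ be an edge in $I_j$. Replacing $x_j$ by $u$ and $x_r$ by $v$ gives an $r$-clique. Its weighted sum is less than
\[
1-\eps/2+t+(a_j+1)\frac g{2a}-(y_r-y_j)\le1-\eps/2,
\]
so it is cheap. The set $\{x_i:i\le s,\ i\ne j\}$ is not bad. Therefore $I_j$ spans at most $\mu_{r-2}n^2\le\eta n^2$ edges.
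\end{proof}

From now on, fix $\eta\ll\lambda,1/m$.

\begin{lemma}\label{lem:part}
Given a $2\eta$-core, we can find in polynomial time a partition $A_1,\dots,A_r$ of $V(G)$, a set $X$, and numbers $\rho_1,\dots,\rho_r\ge0$ with sum at most $\theta$, for which the following hold. Vertices outside $X$ are called \emph{typical}.
\begin{itemize}
\item[(P1)] $|X|\le\theta N$, $|A_r|=(1\pm\theta)N$, and $|A_j|=(d\pm\theta)N$ for $j\le s$. Every part has at least $(1-\theta)N$ typical vertices, and $\sum_j(N-|A_j|)^+\le\theta N$.
\item[(P2)] A typical vertex of $A_j$ misses at most $\rho_jN$ typical vertices outside $A_j$.
\item[(P3)] For $j\le s$, every vertex of $A_j$ misses at most $N/4$ typical vertices outside $A_j$. Every vertex has at least $N/5$ typical neighbours in each part other than its own.
\end{itemize}
\end{lemma}

\begin{proof}
Delete from each $I_j$ the at most $4\sqrt\eta n$ vertices with more than $\sqrt\eta n$ neighbours in $I_j$. Define $\rho_j$ by $\rho_jN:=\Delta-|I_j|+\sqrt\eta n$. Each vertex of $I_j$ now misses at most $\rho_jN$ vertices outside $I_j$. In particular $\rho_j\ge0$, and $\sum_{j\le s}\rho_j\le\kappa:=7a\lambda$.

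Let $I_r$ be the set of all remaining vertices. Then
\[
|I_r|=(1-\lambda)N+\sum_{j\le s}(\Delta-|I_j|)=(1\pm\kappa)N.
\]
Since $d\le a_1+\lambda$, we have $|I_j|\le aN$ for $j\le s$. So there are at most $a\kappa N^2$ non-edges between $I_r$ and its complement. Put $\rho_r:=\sqrt\kappa$, and let $X$ be the set of vertices of $I_r$ that miss more than $\rho_rN$ vertices outside $I_r$. Then $|X|\le a\sqrt\kappa N$.

If $v\in X$ has fewer than $N/5$ neighbours in some $I_j$ with $j\le s$, move it to such a part. This vertex misses at most $\Delta-|I_j|+N/5\le N/4$ vertices outside $I_j$. Call the resulting parts $A_1,\dots,A_r$. Properties (P1)--(P3) follow from these estimates and $\kappa\ll\theta$. For the last inequality in (P1), note that $(N-|A_j|)^+\le\rho_jN$ for $j\le s$.
\end{proof}

\subsection{Embedding}
A \emph{plan} is a map $\phi:V(F)\to[r]$ under which at most one edge has both ends with the same value. It is \emph{proper} if there is no such edge, and has \emph{type $j$} if there is one and its ends have value $j$. Its index vector is $\bfi(\phi):=(|\phi^{-1}(j)|)_{j\in[r]}$. Every coordinate is at most $a$, and for a proper plan every coordinate is at least $1$. Index vectors of vertex sets now refer to $A_1,\dots,A_r$, and $\nu$ denotes the matching number.

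\begin{lemma}\label{lem:embed}
Let $|U|\le\theta N$, and let $\Phi$ be a list of plans whose index vectors sum to $\bfi(V(G)\setminus U)$. Let $x_j$ be the number of plans of type $j$ in $\Phi$. Suppose that $\sum_jx_j\le\theta N$, that $x_j\le\nu(G[A_j\setminus U])$ for all $j$, and that $x_r=0$ in Case A. Then $G-U$ has a perfect $F$-packing.
\end{lemma}

\begin{proof}
Take a matching of size $x_j$ in each $G[A_j\setminus U]$. We first arrange that the two ends of each of these edges have at least $N/6$ typical common neighbours in every other part. For $j\le s$ this is automatic, by (P1) and (P3).

Let $j=r$, so that we are in Case B and $d\le1+\theta$. A vertex of $A_r$ with fewer than $N/6$ typical neighbours in $A_r$ misses at most $N/4$ vertices outside $A_r$. So an edge between two such vertices is suitable. In any other edge, keep an end that has at least $N/6$ typical neighbours in $A_r$, and replace the other end by an unused typical neighbour in $A_r\setminus U$. The new edge is suitable by (P2) and (P3).

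We embed one copy of $F$ for each plan $\phi$, sending $\phi^{-1}(j)$ into $A_j$. We require any two vertices of a copy that lie in different parts to be adjacent. Give each plan of type $j$ one of the chosen edges in $A_j$, as the image of its exceptional edge. Give each unused vertex of $X\setminus U$ a position in a proper plan, using a different plan for each vertex. At most $2\theta N$ plans have now been started.

Complete these plans greedily with typical vertices. When we choose a vertex in $A_j$, the initial vertex or edge leaves at least $N/6$ candidates. By (P2), the other vertices of the copy exclude at most $a\sum_i\rho_iN\le a\theta N$ of them. At most $(2a+1)\theta N$ vertices of $A_j$ are used or lie in $U$. So a choice exists.

The remaining plans are proper, there are at least $N/2$ of them, and all remaining vertices are typical. For $j=1,\dots,r$ in turn, we fill all positions in $A_j$ at once. Join a position to an unused vertex of $A_j$ if this vertex is adjacent to every vertex already chosen for that copy. The two sides of this bipartite graph have the same size, which is at least $N/2$. By (P2), every position and every vertex has at most $a\theta N$ non-neighbours on the other side. Hall's theorem gives a perfect matching, which fills the positions.
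\end{proof}

To handle divisibility we use a standard proximity argument from integer programming. The Slack Lemma of~\cite{GHH} plays a similar role for cliques.

\begin{fact}\label{fact:dickson}
There is a $D=D(F)$ such that every list of integer vectors in $[-m,m]^r$ whose sum has $\ell_1$-norm at most $m\cdot r!$ has a sublist with the same sum and at most $D$ terms.
\end{fact}

\begin{proof}
There are finitely many possible sums. For each of them, the multiplicity vectors of the inclusion-minimal lists with that sum form an antichain in a fixed power of $\Z_{\ge0}$. By Dickson's lemma this antichain is finite.
\end{proof}

\section{The perfect graph packing results}\label{sec:graph}

\begin{proof}[Proof of Theorems~\ref{thm:eps} and~\ref{thm:exact}]
By Proposition~\ref{prop:hard}, it remains to give the algorithm.

\textbf{The algorithm.} First apply the algorithmic regularity lemma~\cite{ADLRY}. In polynomial time it gives a partition of $V(G)$ into boundedly many clusters, such that the number of edges in any vertex set is determined to within $\eta n^2/2$ by the sizes of its intersections with the clusters. For each of the polynomially many possible tables of intersection sizes, construct one family $I_1,\dots,I_s$ with these sizes, and test whether it is a $2\eta$-core. If no test succeeds, then $G$ has no $\eta$-core, and we decide the problem by Lemmas~\ref{lem:core} and~\ref{lem:circuit}.

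Otherwise, apply Lemma~\ref{lem:part}. For each $F$-packing $M$ with at most $D$ copies, compute the numbers $\nu(G[A_j\setminus V(M)])$ by Edmonds' algorithm~\cite{Edm}. There are boundedly many plans, so we can go through all their multiplicities in polynomial time. Answer ``yes'' if some list satisfies the hypotheses of Lemma~\ref{lem:embed} with $U=V(M)$ for some $M$, and answer ``no'' otherwise. By that lemma, a positive answer is correct.

\textbf{Correctness.} Suppose that $G$ has a perfect $F$-packing $M^*$. In each copy of $M^*$ that has an edge inside some part, mark one such edge. Let $e_i$ be the number of marked edges in $A_i$. Since $\chi(F)=r$, every copy that avoids $A_j$ has a marked edge in another part. Hence
\begin{equation}\label{eq:nec}
\sum_{i\ne j}e_i\ge N-|A_j|\qquad\text{for every }j.
\end{equation}
Put $b_i:=\max\{e_i,\nu(G[A_i])-mD\}$.

\begin{claim}\label{claim}
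There is a list $\Phi_0$ of at most $\theta N$ plans, none of them proper, with the following properties. It has $x_i\le b_i$ plans of each type $i$, with $x_r=0$ in Case A. Moreover,
\[
u:=\bfi(V(G))-\sum_{\phi\in\Phi_0}\bfi(\phi)
\]
is a non-negative real combination of the permutations of $(a_1,\dots,a_r)$.
\end{claim}

\begin{proof}
Write $N_0:=N-|\Phi_0|$, so that the coordinates of $u$ sum to $mN_0$. By Rado's theorem~\cite{Rado}, a vector with coordinate sum $m$ lies in the convex hull of these permutations if and only if, for each $j$, any $j$ of its coordinates sum to at most $P_j$. We shall check this for $u/N_0$.

\emph{Case A.} By \eqref{eq:nec}, we can choose $x_i\le e_i$ for $i\le s$ with $\sum_ix_i=(N-|A_r|)^+\le\theta N$. As $F$ is edge-critical, for each $i\le s$ there is a plan of type $i$ that omits the value $r$. Take $x_i$ copies of it.

Then $u_r=|A_r|\ge N_0$. Also, $u/N_0$ tends to $(d_0,\dots,d_0,1)$ as $\theta\to0$, where $d_0:=(m-1)/s>1$. For $j\le r-2$ we have $jd_0<P_j$, so the inequalities for these $j$ hold. The inequality for $j=r-1$ says that every coordinate is at least $1$, and this holds too.

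\emph{Case B.} Put $z_i:=(|A_i|-N)^+$ and $Z:=\sum_i(N-|A_i|)^+\le\theta N$. Then $\sum_iz_i=Z+(m-r)N$. We first show that
\begin{equation}\label{eq:supply}
\sum_i\min\{b_i,z_i\}\ge Z.
\end{equation}
We may assume that $Z>0$, so some $z_j$ is zero. If $b_i<z_i$ for all $i\ne j$, then $Z=N-|A_j|$, and \eqref{eq:supply} follows from \eqref{eq:nec}.

Otherwise $b_i<z_i$ for at most $r-2$ indices $i$. The graph $G[A_i]$ has minimum degree at least $|A_i|-\Delta$, and $|A_i|-\Delta\le\theta N$. So $\nu(G[A_i])\ge|A_i|-\Delta$. Hence each of these indices has $z_i-b_i\le(d-1)N+mD$. Now $\delta>\tau$ is equivalent to $(r-2)(d-1)<m-r$, and \eqref{eq:supply} follows for large $n$.

Choose integers $0\le x_i\le\min\{b_i,z_i\}$ with sum $Z$. Then choose $Z$ pairs $(i,j)$ in which each $i$ occurs $x_i$ times as the first entry, and each $j$ occurs $(N-|A_j|)^+$ times as the second. Give each part $l$ a \emph{budget} of $z_l-x_l$. The budgets sum to $(m-r)N$, and each is at most $2\theta N$.

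For each pair $(i,j)$ in turn, we construct a plan. Send two singleton colour classes to $i$ and no class to $j$, and send the other $r-2$ classes bijectively to the other parts. When a class of size $a'$ goes to part $l$, charge $a'-1$ to the budget of $l$. We can do this without exceeding any budget. Indeed, each plan spends $m-r$ in total, so at least $(1-\theta)(m-r)N$ always remains. Consequently, at least $m-r+2$ parts have a remaining budget of at least $a$, whereas $F$ has at most $m-r$ non-singleton classes. The two singleton classes are adjacent because $\chi(F)=r$, so the plan has type $i$.

After all $Z$ plans have been chosen, $u_l$ equals $N_0$ plus the remaining budget of $l$. So $1\le u_l/N_0\le2$ for every $l$. If $a_j\ge2$, then any $j$ coordinates of $u/N_0$ sum to at most $2j\le P_j$. If $a_j=1$, they sum to at most $m-(r-j)=P_j$.
\end{proof}

Each permutation in Claim~\ref{claim} is the index vector of a proper plan. Round the real coefficients down, and add the corresponding proper plans to $\Phi_0$. We obtain a list $\Phi_1$ such that
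\[
v:=\sum_{F'\in M^*}\bfi(V(F'))-\sum_{\phi\in\Phi_1}\bfi(\phi)
\]
has $\ell_1$-norm at most $m\cdot r!$.

For every $i$ with $x_i\le e_i$, pair the plans of type $i$ with distinct copies of $M^*$ whose marked edges lie in $A_i$. Write $v$ as a sum with one term $\bfi(V(F'))-\bfi(\phi)$ for each pair, and one term for each unpaired copy or plan. By Fact~\ref{fact:dickson}, at most $D$ of these terms already sum to $v$. Let $M$ consist of the copies that occur in those terms, and obtain $\Phi$ from $\Phi_1$ by deleting the plans that occur in them. Then the index vectors of $\Phi$ sum to $\bfi(V(G)\setminus V(M))$.

It remains to check the matching numbers. If $x_i\le e_i$, then the plans of type $i$ in $\Phi$ are paired with copies outside $M$. Their marked edges form a large enough matching in $A_i\setminus V(M)$. If $x_i>e_i$, then
\[
x_i\le\nu(G[A_i])-mD\le\nu(G[A_i\setminus V(M)]).
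\]
So $M$ and $\Phi$ pass the test, and the algorithm answers ``yes''.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:pm} leaves two kinds of boundary value undecided. When $1/\delta$ is a prime $p$, the upper bound holds, but we have not determined whether $\MOD_p$ gates are needed. We also make no claim about the circuit complexity at $\delta=c^*_{k,\ell}$.

For graphs, the main open problem is to find the threshold between P and NP-completeness for every $F$. Theorem~\ref{thm:eps} shows that $\chi_{cr}(F)$ does not in general give the answer, and Theorem~\ref{thm:exact} gives the answer only for graphs close to cliques. Proposition~\ref{prop:hard} shows that $\Pack(K_m^-,\delta)$ is NP-complete for $\delta<1-\frac{m-2}{m(m-3)}$ whenever $m\ge5$, and we expect this bound to be sharp for all such $m$. Is the threshold for $K_4^-$ equal to $1/2$?

\begin{thebibliography}{99}

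\bibitem{ADLRY} N.~Alon, R.~A.~Duke, H.~Lefmann, V.~R\"odl and R.~Yuster. The algorithmic aspects of the regularity lemma. \emph{J. Algorithms}, 16:80--109, 1994.

\bibitem{AFHRRS} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov. Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels. \emph{J. Combin. Theory Ser. A}, 119:1200--1215, 2012.

\bibitem{Chung} F.~R.~K.~Chung. Regularity lemmas for hypergraphs and quasi-randomness. \emph{Random Structures Algorithms}, 2:241--252, 1991.

\bibitem{Edm} J.~Edmonds. Paths, trees, and flowers. \emph{Canad. J. Math.}, 17:449--467, 1965.

\bibitem{Erd} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{Fu} W.~Fu, Y.~Han, G.~Wang, J.~Yan, P.~Zhang and Z.~Zhou. Sharp small-deviation inequalities for sums of independent nonnegative random variables. arXiv:2607.23980.

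\bibitem{GH} L.~Gan and J.~Han. On the Keevash--Knox--Mycroft conjecture. arXiv:2202.04246.

\bibitem{GHH} L.~Gan, J.~Han and J.~Hu. A parameterized algorithm for $K_r$-factors in graphs of high minimum degree. arXiv:2307.08056.

\bibitem{GHZ} W.~Gao, J.~Han and Y.~Zhao. Codegree conditions for tiling complete $k$-partite $k$-graphs and loose cycles. arXiv:1612.07247.

\bibitem{Han} J.~Han. Decision problem for perfect matchings in dense $k$-uniform hypergraphs. \emph{Trans. Amer. Math. Soc.}, 369:5197--5218, 2017.

\bibitem{HT} J.~Han and A.~Treglown. The complexity of perfect matchings and packings in dense hypergraphs. \emph{J. Combin. Theory Ser. B}, 141:72--104, 2020. Numbering as in arXiv:1609.06147.

\bibitem{HK} P.~Hell and D.~G.~Kirkpatrick. On the complexity of general graph factor problems. \emph{SIAM J. Comput.}, 12:601--609, 1983.

\bibitem{KKM} P.~Keevash, F.~Knox and R.~Mycroft. Polynomial-time perfect matchings in dense hypergraphs. \emph{Adv. Math.}, 269:265--334, 2015.

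\bibitem{KM} P.~Keevash and R.~Mycroft. A geometric theory for hypergraph matching. \emph{Mem. Amer. Math. Soc.}, 233, 2015.

\bibitem{KO} D.~K\"uhn and D.~Osthus. Critical chromatic number and the complexity of perfect packings in graphs. In \emph{Proc. 17th ACM--SIAM Symposium on Discrete Algorithms}, 851--859, 2006.

\bibitem{Lang} R.~Lang. Tiling dense hypergraphs. arXiv:2308.12281.

\bibitem{LM} A.~Lo and K.~Markstr\"om. $F$-factors in hypergraphs via absorption. \emph{Graphs Combin.}, 31:679--712, 2015.

\bibitem{MS} A.~Milojevi\'c and B.~Sudakov. Perfect matchings in hypergraphs and Feige's inequality. arXiv:2610.10380.

\bibitem{Mub} D.~Mubayi. Some exact results and new asymptotics for hypergraph Tur\'an numbers. \emph{Combin. Probab. Comput.}, 11:299--309, 2002.

\bibitem{Myc} R.~Mycroft. Packing $k$-partite $k$-uniform hypergraphs. \emph{J. Combin. Theory Ser. A}, 138:60--132, 2016.

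\bibitem{NW} Z.~Nie and J.~Wei. On Feige's conjecture. arXiv:2607.24528.

\bibitem{Rado} R.~Rado. An inequality. \emph{J. London Math. Soc.}, 27:1--6, 1952.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.}, 15:229--251, 2006.

\bibitem{SZ} A.~Shokoufandeh and Y.~Zhao. Proof of a tiling conjecture of Koml\'os. \emph{Random Structures Algorithms}, 23:180--205, 2003.

\bibitem{Smo} R.~Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. In \emph{Proc. 19th ACM Symposium on Theory of Computing}, 77--82, 1987.

\bibitem{Szy} E.~Szyma\'nska. The complexity of almost perfect matchings and other packing problems in uniform hypergraphs with high codegree. \emph{European J. Combin.}, 34:632--646, 2013.

\bibitem{Yus} R.~Yuster. Combinatorial and computational aspects of graph packing and graph decomposition. \emph{Computer Science Review}, 1:12--26, 2007.

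\end{thebibliography}
\end{document}
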